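% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification 1200
\NoBlackBoxes

\def\Z{\Bbb Z}
\def\C{\Bbb C}
\def\T{\Bbb T}
\def\sph{\Bbb S}
\def\Null{\operatorname{n}}
\def\lk{\operatorname{lk}}
\def\sign{\operatorname{sign}}
\def\rank{\operatorname{rank}}
\def\seif{{\frak{Seif}}}

\topmatter
\title Signatures of Seifert links without splicing
\endtitle
\abstract
We give a short proof of Orevkov's theorem that the multivariate signature and
nullity of a Seifert link depend on a single linear combination of the arguments.
We read off the nullity from the link group. The statement about the signature
follows because a connected family of Hermitian matrices of constant rank has
constant signature. Neither the splice formula nor the Alexander polynomial is used.
\endabstract
\endtopmatter

\document

\head 1. Introduction \endhead

A {\it Seifert link} consists of finitely many fibers of a Seifert fibration of a
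homology $3$-sphere (see \S2). Torus links, with or without their cores, are of
this kind, and all iterated torus links are built from Seifert links by splicing.

Let $L$ be a Seifert link with $k$ positively oriented components. Its multivariate
signature $\sigma_L$ and nullity $\Null_L$ are functions of
$(e^{2\pi i\theta_1},\dots,e^{2\pi i\theta_k})$, $0<\theta_j<1$.
The main theorem of Orevkov's paper [13, Prop.~10.1] says that both functions depend
only on a certain linear form $c=\sum a'_j\theta_j$. This reduces them to the
Levine--Tristram signatures and nullities, which are known from Neumann's work
[11, 12]. The proof in [13] rests on:
\roster
\item"$\bullet$"
the Eisenbud--Neumann formula for the Alexander polynomial $\Delta_L$ and the
Cimasoni--Florens relation between $\Delta_L$ and $\sigma_L$ (proved in [2] for
$\sph^3$; its extension to homology spheres is stated in [13] without proof);
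\smallskip
\item"$\bullet$"
the Degtyarev--Florens--Lecuona formulas [5, 6] for the signatures of a splice and
of a generalized Hopf link.
\endroster
The difficulty lies at the multiple zeros of $\Delta_L$. To reach them, Orevkov
adds an auxiliary component to $L$ and applies the splice formula to five
decompositions.

Our observation is that it suffices to prove the theorem for the nullity.
For any link in a homology sphere, $\sigma_L$ is constant on every connected set
on which $\Null_L$ is constant (Lemma~4.2). For a Seifert link, a few lines of
computation in the link group show that $\Null_L$ is a function of $c$ (Lemma~5.1).
Since the level sets of $c$ are convex, the theorem follows (Proposition~6.1).
Multiple zeros need no separate treatment.

Both lemmas are proved here in full, but both have precedents. For links in
$\sph^3$, Lemma~4.2 is due to Cimasoni and Florens [2, Thm.~4.1], who use
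C-complexes; see also [1], and Levine [10] for the analogous continuity of
$\rho$-invariants. Our proof for homology spheres uses Viro's acyclicity of the
circle [14] and a surface exterior with abelian fundamental group, a device used
for surfaces in the $4$-ball in [3, 4]. The twisted Betti numbers of Seifert links
were found by Dimca, Papadima and Suciu [8, Thm.~7.2] in terms of characteristic
varieties; we obtain the case we need by the standard argument with a central
element. What we contribute is the deduction of Orevkov's theorem along this route.

In \S\S2--3 we recall the definitions and state the facts that we quote.
The two lemmas are proved in \S4 and \S5, and the theorem in \S6.
In \S7 we work out an example.


\head 2. Seifert links (after Eisenbud and Neumann) \endhead

The material of this section is taken from [9, \S7 and \S10].
Let $a_1,\dots,a_n$ be pairwise coprime non-negative integers, and put
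$a'_j=\prod_{i\ne j}a_i$.

If all the $a_j$ are positive, let $\Sigma$ be the homology sphere which is Seifert
fibered over $\sph^2$ with fibers $S_1,\dots,S_n$ of multiplicities
$a_1,\dots,a_n$, all other fibers being regular. Let $h$ be one of these other
fibers. The fibers are oriented coherently, and $\Sigma$ is oriented so that their
linking numbers are positive. These numbers are
$$
   \lk(S_i,h)=a'_i,\qquad \lk(S_i,S_j)=a'_i/a_j\quad(i\ne j).      \tag1
$$
If some $a_j$ is zero, then all the others equal $1$. In this case
$\Sigma=\sph^3$, the curve $S_j$ is an unknot, and the other $S_i$ are parallel
meridians of $S_j$. In both cases, for $1\le k\le n$, one writes
$$
   \seif(a_1,\dots,a_k;\,a_{k+1},\dots,a_n)=(\Sigma,\,S_1\cup\dots\cup S_k).
$$

Let $G$ be the group of this link, and let all the $a_j$ be positive. The exterior
of $S_1\cup\dots\cup S_n$ is the product of the fiber $h$ and a sphere with $n$
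holes. Gluing back the solid tori around $S_{k+1},\dots,S_n$ gives, for some
integers $b_j$,
$$
   G=\big\langle\, h,q_1,\dots,q_n \bigm| h\text{ is central},\;\;
      q_1\cdots q_n=1,\;\; q_j^{a_j}h^{b_j}=1\text{ for }j>k\,\big\rangle.
$$
Killing $h$ and eliminating $q_1$, we get a free product
$$
   G/\langle h\rangle=\underbrace{\Z*\dots*\Z}_{k-1}*\,
                      (\Z/a_{k+1})*\dots*(\Z/a_n).                   \tag2
$$
The factor $\Z/a_j$ is generated by the class of $S_j$, because
$\langle q_j,h\rangle$ is the image in $G$ of the fundamental group of the solid
torus with core $S_j$.


\head 3. Multivariate link signatures
      (after Viro and Degtyarev, Florens, Lecuona) \endhead

Let $L=L_1\cup\dots\cup L_k$ be an oriented $k$-component link in an oriented
integral homology sphere $\Sigma$, and let $X$ be its exterior.
A {\it spanning pair} $(N,F)$ consists of a compact connected oriented smooth
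$4$-manifold $N$ with $\partial N=\Sigma$ and a union $F=F_1\cup\dots\cup F_k$ of
connected oriented properly embedded surfaces with $\partial F_j=L_j$, which meet
transversally at interior double points. One requires that $H_1(W;\Z)$ be freely
generated by the meridians of $F_1,\dots,F_k$, where $W$ is the exterior of $F$
in $N$. For example, one can push Seifert surfaces of the $L_j$ into a simply
connected $N$.

Let $\T=(\sph^1\setminus\{1\})^k\subset\C^k$. A point $u\in\T$ defines a character
$\chi$ of $\pi_1(W)$ which sends the $j$-th meridian to $u_j$.
For a loop $\gamma$ in $X$ we have
$$
   \chi(\gamma)=\prod_{j=1}^k u_j^{\lk(L_j,\gamma)}.                 \tag3
$$
We write $H^u_*$ for homology with coefficients in $\C$ twisted by $\chi$, and
$\sign^u W$ for the signature of the Hermitian intersection form on $H_2^u(W)$.

\medskip\noindent{\bf Definition 3.1.} (See [6, \S4], [7, Def.~2.1], [14].)
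The {\it multivariate signature} and {\it nullity} of $L$ at $u\in\T$ are
$$
   \sigma_L(u)=\sign^u W-\sign W,\qquad \Null_L(u)=\dim H_1^u(X).
$$
The signature does not depend on the spanning pair [6, Thm.~4.7].
\medskip

A circle with monodromy $\zeta\ne1$ is acyclic, since its only boundary map is the
multiplication by $\zeta-1$. By the K\"unneth formula we obtain:

\proclaim{Lemma 3.2} {\rm(See [14].)}
If a character on $\sph^1\times Y$ is non-trivial on the factor $\sph^1$, then all
twisted homology groups of $\sph^1\times Y$ vanish.
\endproclaim

Let $V$ be the Seifert matrix of a connected Seifert surface $\Phi$ of $L$.
For $\lambda\in\sph^1\setminus\{1\}$, the Levine--Tristram invariants
$\sigma_\lambda(L)$ and $\Null_\lambda(L)$ are the signature and the nullity of
$$
   (1-\lambda)V+(1-\bar\lambda)V^T=(\bar\lambda-1)(\lambda V-V^T).   \tag4
$$

\proclaim{Proposition 3.3} {\rm(See [2, Prop.~2.5] for $\sph^3$, and
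[5, \S2.1 and \S3] for homology spheres.)}
If $\lambda\ne1$ is a root of unity, then
$$
   \sigma_L(\lambda,\dots,\lambda)=\sigma_\lambda(L)+\sum_{i<j}\lk(L_i,L_j). \tag5
$$
\endproclaim

In [5] the signature is defined at roots of unity by means of branched coverings;
this agrees with Definition~3.1 by [6, \S4]. For the nullity one has
$$
   \Null_L(\lambda,\dots,\lambda)=\Null_\lambda(L)
   \qquad\text{for all }\lambda\in\sph^1\setminus\{1\}.              \tag6
$$
Indeed, let $Y$ be $X$ cut along $\Phi$, and let $u=(\lambda,\dots,\lambda)$.
In the Mayer--Vietoris sequence
$$
   H_1(\Phi;\C)\to H_1(Y;\C)\to H_1^u(X)\to H_0(\Phi;\C)\to H_0(Y;\C)
$$
the first map has the square matrix $\lambda V-V^T$ by Alexander duality, and the
last map is the multiplication by $\lambda-1\ne0$.


\head 4. Signatures on a set of constant nullity \endhead

\proclaim{Lemma 4.1}
A continuous family of Hermitian matrices of constant rank, parametrized by a
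connected space, has constant signature.
\endproclaim

\demo{Proof}
Under a small perturbation, neither the number of positive eigenvalues nor the
number of negative ones can decrease. Their sum is fixed, so both are locally
constant. \qed
\enddemo

\proclaim{Lemma 4.2}
Let $L$ be a link in a homology sphere. If $\Null_L$ is constant on a connected
subset of $\T$, then so is $\sigma_L$.
\endproclaim

\demo{Proof}
Take a spanning pair, and represent the commutators of a finite set of generators
of $\pi_1(W)$ by disjoint circles in the interior of $W$. Surgery on these circles
replaces $\pi_1(W)$ by its abelianization. So we may assume that $\pi_1(W)=\Z^k$,
with the meridians as a basis. Let $e$ be the Euler characteristic of $W$.
By Lemma~4.1, it suffices to find a Hermitian matrix $A(u)$, continuous in
$u\in\T$, such that
$$
   \sign A(u)=\sigma_L(u)+\sign W,\qquad \rank A(u)=e-\Null_L(u).     \tag7
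$$

Let $\widetilde W$ be the universal covering of $W$. The ring $\Z[\Z^k]$ is
Noetherian, so the module $\pi_2(W)=H_2(\widetilde W;\Z)$ has finitely many
generators $x_1,\dots,x_r$. Attach $3$-cells to $W$ along them, and then cells of
dimension $\ge4$ to kill the higher homotopy groups. The resulting space $K$ is
homotopy equivalent to $(\sph^1)^k$, so $H_*^u(K)=0$ by Lemma~3.2. Hence the
boundary maps $H^u_{i+1}(K,W)\to H^u_i(W)$ are isomorphisms. Thus
$$
   H_0^u(W)=H_1^u(W)=0,\quad\text{ and }\quad
   x_1,\dots,x_r\text{ span }H_2^u(W).
$$
Let $A(u)$ be the Gram matrix of this spanning set:
$$
   A(u)_{pq}=\sum_{g\in\Z^k}(x_p\cdot gx_q)\,\chi(g),
$$
where the dot is the intersection number in $\widetilde W$. The sums are finite,
so the entries are Laurent polynomials in $u$. The matrix $A(u)$ has the same
signature and rank as the intersection form on $H_2^u(W)$. This gives the first
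equality in (7).

It remains to find the rank of the intersection form. The boundary $\partial W$ is
the union of $X$ and the products $\sph^1\times F_j^\circ$, where $\sph^1$ is a
meridian of $F_j$ and $F_j^\circ$ is $F_j$ with small discs around the double points
removed. These pieces are glued along the tori $\sph^1\times\partial F_j^\circ$.
Since $u_j\ne1$, Lemma~3.2 and the Mayer--Vietoris sequence give
$H_*^u(\partial W)=H_*^u(X)$; in particular, $H_0^u(\partial W)=0$. The sequence of
the pair $(W,\partial W)$ now shows that $H_1^u(W,\partial W)=0$ and that
$$
   H_2^u(W)\overset\iota\to\longrightarrow H_2^u(W,\partial W)
   \longrightarrow H_1^u(X)\longrightarrow 0
$$
is exact. Poincar\'e duality identifies $H^u_{4-i}(W,\partial W)$ with the
antidual of $H^u_i(W)$, and $\iota$ with the intersection form. It follows that
$H_3^u(W)=H_4^u(W)=0$. The Euler characteristic does not depend on the twisting, so
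both the source and the target of $\iota$ have dimension $e$. Therefore
$\rank\iota=e-\Null_L(u)$. \qed
\enddemo


\head 5. Multivariate nullities of Seifert links \endhead

In this section and the next one, $L=\seif(a_1,\dots,a_k;\,a_{k+1},\dots,a_n)$,
and for $u\in\T$ we write
$$
   u_j=e^{2\pi i\theta_j},\quad 0<\theta_j<1,\qquad
   c=a'_1\theta_1+\dots+a'_k\theta_k.
$$

\proclaim{Lemma 5.1}
{\rm(a).} If all the $a_j$ are positive, then
$$
   \Null_L(u)=\cases
      0, & c\notin\Z,\\
      k-2+\#\{\,j>k\mid c/a_j\notin\Z\,\}, & c\in\Z.
   \endcases
$$

{\rm(b).} If $a_j=0$ for some $j$, then $\Null_L$ is constant on $\T$. It equals
$0$ if $j\le k$, and $k-1$ if $j>k$.
\endproclaim

\demo{Proof}
Let $Z$ be the space of cocycles on $G=\pi_1(X)$, that is, of maps $f:G\to\C$ with
$f(gg')=f(g)+\chi(g)f(g')$. This condition means that the affine maps
$z\mapsto\chi(g)z+f(g)$ define an action of $G$ on $\C$. The coboundaries are the
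multiples of the non-zero cocycle $\chi-1$. Homology and cohomology twisted by a
unitary character have equal dimensions, so
$$
   \Null_L(u)=\dim Z-1.
$$

(a). By (1) and (3) we have $\chi(h)=e^{2\pi ic}$, and
$\chi(S_j)=e^{2\pi ic/a_j}$ for $j>k$. Since $h$ is central, every $f\in Z$
satisfies $f(hg)=f(gh)$, that is,
$$
   \big(\chi(h)-1\big)f(g)=\big(\chi(g)-1\big)f(h)
   \qquad\text{for all }g\in G.                                      \tag8
$$
If $c\notin\Z$, then (8) shows that $f$ is a coboundary, whence $\Null_L(u)=0$.

If $c\in\Z$, then (8) gives $f(h)=0$. So $h$ acts trivially, and $Z$ is the space
of cocycles on the free product (2). An action of a free product is an arbitrary
collection of actions of the factors. On the generator of a factor $\Z$, the value
of $f$ is arbitrary. On the generator $S_j$ of $\Z/a_j$, it is subject to the single
condition
$$
   (1+\zeta+\dots+\zeta^{a_j-1})\,f(S_j)=0,\qquad \zeta=e^{2\pi ic/a_j}.
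$$
Since $\zeta^{a_j}=1$, this value is arbitrary if $\zeta\ne1$, and it is zero if
$\zeta=1$. Thus $\dim Z=k-1+\#\{j>k\mid c/a_j\notin\Z\}$.

(b). If $j\le k$, then $X$ is the product of a meridian of $S_j$ and a disc with
$k-1$ holes, and Lemma~3.2 applies. If $j>k$, then $L$ is a trivial link, $G$ is
free of rank $k$, and $\dim Z=k$. \qed
\enddemo


\head 6. Multivariate signatures of Seifert links \endhead

\proclaim{Proposition 6.1} {\rm(Orevkov [13, Prop.~10.1].)}
For any pairwise coprime non-negative integers $a_1,\dots,a_n$ and any
$1\le k\le n$, the signature $\sigma_L(u)$ and the nullity $\Null_L(u)$ are
functions of $c$ alone. Moreover,
$$
\align
   \sigma_L(u)&=\sigma_L(\lambda,\dots,\lambda)
               =\sigma_\lambda(L)+\sum_{1\le i<j\le k}\lk(L_i,L_j),\\
   \Null_L(u)&=\Null_L(\lambda,\dots,\lambda)=\Null_\lambda(L),
\endalign
$$
where $\lambda=e^{2\pi i\theta}$ and $\theta=c/(a'_1+\dots+a'_k)$.
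If the denominator vanishes {\rm(}that is, if $a_j=0$ for some $j>k${\rm)}, then
this holds for every $\theta\in{]}0,1{[}$.
\endproclaim

\demo{Proof}
Each level set of $c$ in the cube ${]}0,1{[}^k$ is convex, hence connected.
The nullity is constant on it by Lemma~5.1, and therefore so is the signature by
Lemma~4.2. This proves the first assertion.

The points $(\theta_1,\dots,\theta_k)$ and $(\theta,\dots,\theta)$ lie in the same
level set, so the displayed formulas reduce to (5) and (6). We have quoted (5) for
rational $\theta$ only. If $\theta$ is irrational, then by Lemma~5.1 the number
$\Null_L(\lambda,\dots,\lambda)=\Null_\lambda(L)$ is constant on an interval around
$\theta$. Both sides of (5) are then constant on this interval, by Lemma~4.2 and by
Lemma~4.1 applied to the matrix (4). They agree at its rational points, hence
at $\theta$. \qed
\enddemo

\noindent{\bf Remark 6.2.}
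As in [13], this covers Seifert links with arbitrary orientations, and hence with
weights of arbitrary signs. Indeed, by Definition~3.1, reversing $L_j$ amounts to
replacing $u_j$ by $u_j^{-1}$, and reversing $\Sigma$ multiplies $\sigma_L$ by $-1$
and preserves $\Null_L$. Explicit values of $\sigma_\lambda(L)$ are given by
Neumann's formula [11, 12], or for torus links with cores by its lattice point form
[13, Prop.~9.1]. These one-variable formulas are neither used nor reproved above.


\head 7. An example \endhead

Let $L=\seif(1,1,1;\,2)$ be the torus link $T(3,6)$. Here
$c=2(\theta_1+\theta_2+\theta_3)$ and $\theta=c/6$, and the sum of the linking
numbers is $6$. By Lemma~5.1, the nullity is $2$ for $c=1,3,5$, it is $1$ for
$c=2,4$, and it is $0$ elsewhere. The planes $c=1,3,5$ are double zeros of
$\Delta_L$, so they fall under the splicing argument of [13].

By Hirzebruch's formula (see [13, \S9]), $\sigma_\lambda(L)$ is a sum over the
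integer pairs $(x,y)$ with $0<x<3$ and $0<y<6$. A pair contributes $-1$, $0$, or
$1$ according as $2x+y$ lies inside the interval $[c,c+6]$, at one of its ends, or
outside it. Proposition~6.1 then gives
$$
\matrix
 c:        & {]}0,1{[} & 1 & {]}1,2{[} & 2 & {]}2,4{[} & 4 & {]}4,5{[} & 5 & {]}5,6{[}\\
 \sigma_L: & 4 & 2 & 0 & -1 & -2 & -1 & 0 & 2 & 4
\endmatrix
$$
This agrees with the values obtained from a C-complex in [5, Example~2.5].


\Refs

\ref\no 1\by D.~Cimasoni, L.~Ferretti, I.~Popova
\paper Extended signatures and link concordance
\jour arXiv:2503.24264\endref

\ref\no 2\by D.~Cimasoni, V.~Florens
\paper Generalized Seifert surfaces and signatures of colored links
\jour Trans. Amer. Math. Soc. \vol 360 \yr 2008 \pages 1223--1264\endref

\ref\no 3\by D.~Cimasoni, M.~Markiewicz, W.~Politarczyk
\paper Torres-type formulas for link signatures
\jour arXiv:2304.02347\endref

\ref\no 4\by A.~Conway, S.~Friedl, E.~Toffoli
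\paper The Blanchfield pairing of colored links
\jour Indiana Univ. Math. J. \vol 67 \yr 2018 \pages 2151--2180\endref

\ref\no 5\by A.~Degtyarev, V.~Florens, A.~G.~Lecuona
\paper The signature of a splice
\jour Int. Math. Res. Not. \yr 2017 \issue 8 \pages 2249--2283\endref

\ref\no 6\by A.~Degtyarev, V.~Florens, A.~G.~Lecuona
\paper Slopes and signatures of links
\jour Fund. Math. \vol 258 \yr 2022 \finalinfo arXiv:1802.01836\endref

\ref\no 7\by A.~Degtyarev, V.~Florens, A.~G.~Lecuona
\paper Slopes of links and signature formulas
\jour arXiv:2002.02790\endref

\ref\no 8\by A.~Dimca, S.~Papadima, A.~I.~Suciu
\paper Alexander polynomials: essential variables and multiplicities
\jour Int. Math. Res. Not. \yr 2008 \finalinfo arXiv:0706.2499\endref

\ref\no 9\by D.~Eisenbud, W.~D.~Neumann
\book Three-dimensional link theory and invariants of plane curve singularities
\bookinfo Ann. of Math. Stud. 110 \publ Princeton Univ. Press \yr 1985\endref

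\ref\no 10\by J.~P.~Levine
\paper Link invariants via the eta invariant
\jour Comment. Math. Helv. \vol 69 \yr 1994 \pages 82--119\endref

\ref\no 11\by W.~D.~Neumann
\paper Invariants of plane curve singularities
\jour Monogr. Enseign. Math. \vol 31 \yr 1983 \pages 223--232\endref

\ref\no 12\by W.~D.~Neumann
\paper Splicing algebraic links
\jour Adv. Stud. Pure Math. \vol 8 \yr 1987 \pages 349--361\endref

\ref\no 13\by S.~Yu.~Orevkov
\paper Multivariate signatures of iterated torus links
\jour Funktsional. Anal. i Prilozhen. \vol 55 \yr 2021 \issue 1 \pages 73--92
\finalinfo We refer to the text and numbering of the preprint
{\it Signatures of iterated torus links}, arXiv:2007.13468\endref

\ref\no 14\by O.~Viro
\paper Twisted acyclicity of a circle and signatures of a link
\jour J. Knot Theory Ramifications \vol 18 \yr 2009 \pages 729--755\endref

\endRefs
\enddocument
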